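\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Thurston's trick on hypersurface algebroids]{Thurston's trick and the Poisson structures\\ attached to a character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bischoff and Witte map a character variety of the truncated polynomial group $G_k$ to a moduli space of generically symplectic Poisson structures, in such a way that the extension class of a representation becomes the symplectic variation. We give a short proof of their theorem. On each hypersurface algebroid we write down a symplectic form by Thurston's trick. The choices involved form a convex set, so Moser's argument makes the result canonical. No algebroid is deformed and no algebroid cohomology is computed.
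\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a Poisson structure is symplectic away from a hypersurface $W\subset M$, its inverse is a $2$-form with a pole along $W$. Hypersurface algebroids prescribe the shape of this pole. Those of order $k+1$ are classified by representations of $\pi_1(W)$ in the group $G_k$ of polynomials $a_0t+\dots+a_{k-1}t^k$, $a_0\ne0$, under composition modulo $t^{k+1}$ \cite{BPW25,Fr}. Bischoff and Witte \cite{BW} found that the Poisson geometry remembers the representation:
\begin{enumerate}
\item For any symplectic form on a hypersurface algebroid, the variation of the symplectic leaves in $W$ is minus the extension class \cite[Theorem 5.4]{BW}.
\item Given one such form of cosymplectic type, there is a map $\Phi$ from a $G_k$-character variety to the moduli space of Poisson structures, and the extension class of $\sigma$ gives the variation of $\Phi(\sigma)$ \cite[Theorem 7.3]{BW}.
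\end{enumerate}

In \cite{BW}, the map $\Phi$ is obtained by deforming a linear algebroid. The proof decomposes the algebroid de Rham complex, computes its cohomology, shows that deformations of an algebroid lift uniquely to the symplectic form, and then establishes invariance under rescaling and under gauge transformations.

We prove both statements without these steps, using two observations. First, (1) is the equation $d\omega=0$ evaluated on three horizontal lifts. Second, in (2) the algebroid can be held fixed. Weakening the pole of the given form produces a closed form $\Omega$ which lives on all the relevant algebroids at once and degenerates only along $W$. If $\tau$ is an algebroid $1$-form which is a positive constant on the generator of the kernel of the anchor, then
\[
\Omega+\eps\, d\tau
\]
is symplectic for small $\eps>0$. The conditions on $\Omega$ and $\tau$ are convex and gauge invariant, and this is why $\Phi$ is well defined.

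\subsubsection*{Outline of paper}
Section \ref{sec:review} fixes notation. Statement (1) is Theorem \ref{th:var} and statement (2) is Theorem \ref{th:main}. Remark \ref{rem:same} checks that our map equals the one in \cite{BW}. The deformation theorems of \cite{BW} are no longer needed, but they are of independent interest, and we prove them directly in Appendix \ref{app}.

\subsubsection*{Relationship to the existing literature}
The theorems are those of \cite{BW}, and (1) first appeared in \cite{BPW23}. Our proof of (1) is a shorter route to the identity used there. It parallels the known description of the variation of a regular Poisson manifold as a curvature of its cotangent algebroid; see \cite[Section 4.2]{CFM}. Perturbing a degenerate closed form is Thurston's trick \cite{Th}, which Cavalcanti and Klaasse brought to Lie algebroids in their work on fibrations \cite{CK1,CK2}. The form $\Omega$ is a variant of the desingularization of Guillemin, Miranda and Weitsman \cite{GMW}. Describing algebroids by jets of defining functions follows \cite{Sc,BPW23}. Moser's argument \cite{Mo} is standard for Lie algebroids; see \cite{Kl}.

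\section{Background on hypersurface algebroids}\label{sec:review}

Fix $k\ge1$. A \emph{hypersurface (HS) algebroid} of order $k+1$ for $(W,M)$ is a Lie algebroid $A$ whose anchor $\rho$ is invertible off $W$, and which near each point of $W$ has a frame
\[
z^{k+1}\partial_z,\ \partial_{x_1},\ \dots,\ \partial_{x_m}
\]
in some \emph{adapted} coordinates with $W=\{z=0\}$. This is equivalent to the definition by the order of vanishing of $\det\rho$ \cite[Proposition 1.4]{BPW25}. We regard $A$-forms as forms with poles along $W$, and call the smooth forms on $M$ \emph{ordinary}.

\subsection{Extension class}
Let $K$ be the kernel of $\rho:A|_W\to TW$. Choose a splitting $X\mapsto\hat X$ of this map and set
\[
\nabla_X\kappa=[\hat X,\kappa],\qquad e(X,Y)=[\hat X,\hat Y]-\widehat{[X,Y]},\qquad \kappa\in\Gamma(K).
\]
The connection $\nabla$ is flat, with flat sections $z^{k+1}\partial_z$. The normal bundle $\nu_W$ likewise has a flat connection with flat sections $\partial_z$, and $z^{k+1}\partial_z\mapsto(dz)^k$ identifies $K$ with $\nu_W^{-k}$. By the Jacobi identity $d^\nabla e=0$, and $e(A)=[e]\in H^2(W,K)$ is the \emph{extension class}. It is the obstruction to lifting the holonomy of $A$ to $G_{k+1}$ \cite{BPW25}, but we only use its definition.

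\subsection{Moser's argument}
A symplectic form on $A$ is a closed non-degenerate $\omega\in\Omega^2_A$. It induces the Poisson structure $\rho(\omega^{-1})$ on $M$.

\begin{lemma}\label{lem:moser}
Let $\lambda\in\Omega^1_A$ have compact support, and suppose that $\omega_u=\omega+u\,d\lambda$ is symplectic for $0\le u\le1$. Then $\psi_u^*\omega_u=\omega$ for an isotopy $\psi_u$ of automorphisms of $A$. It is supported in $\operatorname{supp}\lambda$ and depends smoothly on parameters.
\end{lemma}
\begin{proof}
Let $\psi_u$ be the flow of the section $V_u$ of $A$ defined by $\iota_{V_u}\omega_u=-\lambda$. Then $\frac{d}{du}\psi_u^*\omega_u=\psi_u^*d(\iota_{V_u}\omega_u+\lambda)=0$.
\end{proof}

\section{Symplectic variation}

Let $\ff$ be a foliation of $W$ with a leafwise symplectic form $\omega_\ff$, and extend $\omega_\ff$ to $\gamma\in\Omega^2_W$. The \emph{symplectic variation} $\var(\omega_\ff)\in H^2_\ff(\nu_\ff^*)$ is the class of $(X,Y)\mapsto d\gamma(X,Y,\cdot)$, where $\nu_\ff=TW/\ff$ carries the Bott connection.

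\begin{theorem}\label{th:var}
Let $\omega$ be a symplectic form on an HS algebroid $A$. Define $\gamma\in\Omega^2_W$ and $\alpha\in\Omega^1_W(K^*)$ by
\[
\gamma(X,Y)=\omega(\hat X,\hat Y),\qquad \langle\alpha(X),\kappa\rangle=\omega(\hat X,\kappa).
\]
Then the symplectic foliation induced on $W$ is $\ff=\ker\alpha$, with $\omega_\ff=\gamma|_\ff$. The form $\alpha$ is a flat isomorphism $\nu_\ff\cong K^*$ along $\ff$, under which
\[
\var(\omega_\ff)=-e(A)|_\ff.
\]
\end{theorem}
\begin{proof}
Since $K$ is a line and $\omega$ is non-degenerate, $\alpha$ vanishes nowhere. Along $W$ the image of $\rho^*$ is the annihilator of $K$. So the image of $\rho\,\omega^{-1}\rho^*$ is the symplectic reduction $K^\omega/K=\ker\alpha$, and its symplectic form is $\gamma|_\ff$. Koszul's formula for $d$ gives
\begin{align*}
0&=d\omega(\hat X,\hat Z,\kappa)=\langle d^\nabla\alpha(X,Z),\kappa\rangle,\\
0&=d\omega(\hat X,\hat Y,\hat Z)=d\gamma(X,Y,Z)+\sum_{\mathrm{cyclic}}\langle\alpha(Z),e(X,Y)\rangle.
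\end{align*}
Take $X,Y$ tangent to $\ff$. The first line becomes $\nabla_X(\alpha(Z))=\alpha([X,Z])$, which is flatness. The second becomes $d\gamma(X,Y,Z)=-\langle\alpha(Z),e(X,Y)\rangle$.
\end{proof}

\section{From the character variety to Poisson structures}

\subsection{Cosymplectic data}\label{sec:data}
Let $(W,B,a)$ be a compact connected cosymplectic manifold of dimension $2n+1$. Thus $a\in\Omega^1_W$ and $B\in\Omega^2_W$ are closed and $a\wedge B^n$ is a volume form. Let $N=W\times(-\delta,\delta)$ be a tubular neighbourhood of $W$ in $M$, with fibre coordinate $t$. Let $\omega$ be a symplectic form on $M\setminus W$ which on $N$ equals
\begin{equation}\label{eq:omega}
\omega=B-k\,a\wedge\frac{dt}{t^{k+1}}=B+a\wedge d(t^{-k}).
\end{equation}
We do not assume that $M$ is compact. Put $\ff=\ker a$. Consider the Poisson structures whose leaves are those of $\ff$ and the components of $M\setminus W$. We write $\Pois(M,W,\ff)$ for their classes under isotopies that preserve $W$ and $\ff$.

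An HS algebroid $A$ of order $k+1$ has \emph{linear part $a$} if its connection on $\nu_W=W\times\rr$ is $d-a$. Equivalently, adapted coordinates $z=z_0(x)t+O(t^2)$ satisfy $dz_0=-z_0a$. We need three facts about such an $A$.
\begin{itemize}
\item The form $\vartheta=(dt-ta)/t^2$ is an $A$-form. Indeed, $1/z-1/(z_0t)$ is smooth, and differentiating shows that $\vartheta-z_0\,dz/z^2$ is ordinary.
\item The vector field $\kappa=t^{k+1}\partial_t$ is a section of $A|_N$, equal along $W$ to $z_0^{-k}z^{k+1}\partial_z$. Hence it spans $K$, and $\nabla\kappa=k\,a\otimes\kappa$.
\item The form $\omega^{n+1}$ is a volume form for $A$, as it is $(n+1)k\,t^{-k-1}dt\wedge a\wedge B^n$ on $N$.
\end{itemize}
The simplest example is the \emph{linear} algebroid $A(a)$, spanned on $N$ by $\kappa$ and the fields $X+a(X)t\partial_t$ for $X\in\mathfrak X(W)$. Here $t^{1-k}\vartheta$ is an algebroid form, so $\omega=B-k\,a\wedge t^{1-k}\vartheta$ is symplectic on $A(a)$. It identifies $K$ with $\nu_\ff^*$ by $\kappa\mapsto-ka$. We use this identification for every $A$ with linear part $a$.

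\subsection{Thurston's trick}
Let $A$ have linear part $a$. We will attach to it a class $\Phi(A)\in\Pois(M,W,\ff)$. If $k=1$ then $A=A(a)$ and we take the class of $\omega$, so assume that $k\ge2$.

\begin{definition}
A pair $(f,\tau)\in C^\infty(N\setminus W)\times\Omega^1_A$ is \emph{admissible} for $A$ if
\begin{enumerate}
\item $t^{k+1}\partial_tf<0$ on $N\setminus W$, and $f-c/t$ is smooth on $N$ for some constant $c$;
\item $\tau(\kappa)$ is a positive constant along $W$;
\item $f=t^{-k}$ and $\tau=0$ outside a compact subset of $N$.
\end{enumerate}
We set $\Omega_f=B+a\wedge df$ on $N$, and $\Omega_f=\omega$ elsewhere.
\end{definition}

Admissible pairs form a convex set, which is non-empty. A form $\tau$ exists because $\kappa$ is a nowhere zero section of $A|_N$. For $f$, take a function of $t$ with the parity of $t^{-k}$ and with $f'<0$ for $t>0$, equal to $t^{-k}$ near $\pm\delta$. Near $0$, let it be $1/t$ if $k$ is odd, and a large constant minus $t^2$ if $k$ is even.

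Fix a cut-off $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$, and write $f=(1-\chi)t^{-k}+c\chi/t+f_0$ with $f_0\in C_c^\infty(N)$. Since $d(\chi\vartheta)=a\wedge d(\chi/t)$,
\begin{equation}\label{eq:class}
\Omega_f+\eps\,d\tau=C+d\big(c\chi\vartheta-f_0a+\eps\tau\big),
\end{equation}
where $C$ is a closed ordinary form independent of $(f,\tau,\eps)$. So these are closed $A$-forms, and any two differ by $d$ of a compactly supported $A$-form.

\begin{lemma}[Positivity]\label{lem:pos}
Let $(f,\tau)$ be admissible. There is $\eps_0>0$ such that $\Omega_f+\eps\,d\tau$ is symplectic on $A$ for $0<\eps\le\eps_0$, and $\eps_0$ can be chosen uniformly in compact smooth families of $(A,f,\tau)$. Whenever this form is symplectic and $\eps>0$, it induces the foliation $\ff$, with variation a positive constant times $-e(A)|_\ff$.
\end{lemma}
\begin{proof}
Along $W$ we have $\kappa(f)=0$ because $k\ge2$, and $d\tau(\kappa,\hat X)=\tau(\nabla_X\kappa)$ because $\tau(\kappa)$ is constant. Therefore
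\begin{equation}\label{eq:contract}
\iota_\kappa\Omega_f=0,\qquad \iota_\kappa d\tau=k\,\tau(\kappa)\,a\qquad\text{along }W.
\end{equation}
Expand
\[
(\Omega_f+\eps\,d\tau)^{n+1}=\big(p+\eps q+O(\eps^2)\big)\,\omega^{n+1}.
\]
On $N$ we have $p=-t^{k+1}\partial_tf/k$, and elsewhere $p=1$. So $p\ge0$, with $p>0$ off $W$. Next, contract $q\,\omega^{n+1}=(n+1)\Omega_f^n\wedge d\tau$ with $\kappa$. By \eqref{eq:contract} and $\Omega_f^n\wedge a=B^n\wedge a$, we get $q=\tau(\kappa)>0$ along $W$. Thus $q$ has a positive lower bound on a neighbourhood of $W$, and $p$ has one on the rest of the compact set $\operatorname{supp}\tau$. The top power is therefore positive for small $\eps>0$, uniformly in compact families.

By \eqref{eq:contract}, the form $\alpha$ of Theorem \ref{th:var} is given by $\langle\alpha,\kappa\rangle=\eps\tau(\kappa)\cdot(-ka)$. That theorem gives the last claim.
\end{proof}

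Define $\Phi(A)$ to be the class of the Poisson structure of $\Omega_f+\eps\,d\tau$ for small $\eps>0$.

\begin{proposition}[Independence of choices]\label{prop:indep}
The class $\Phi(A)$ does not depend on $(f,\tau,\eps)$.
\end{proposition}
\begin{proof}
Join two admissible pairs by a segment and choose one $\eps_0$ for the whole segment. Moving the pair along the segment, or moving $\eps$ in $(0,\eps_0]$, gives a segment of symplectic forms. By \eqref{eq:class}, Lemma \ref{lem:moser} applies. The isotopy preserves $\ff$ because every form on the segment induces $\ff$.
\end{proof}

\subsection{Character variety}
Consider the representations $\phi:\pi_1(W)\to G_k$ such that $\phi(l)$ has linear coefficient $\exp\int_la$ for every loop $l$. The \emph{character variety} $M_k(M,W,a)$ is their quotient under conjugation by the identity component $G_k^0$.

Let $\pi_1(W)$ act on the right on the universal cover $\widetilde W$, and fix a primitive $h$ of $a$ on $\widetilde W$. A \emph{developing map} for $\phi$ is a smooth map $z:\widetilde W\to G_k$ such that
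\[
z_{xl}=\phi(l)^{-1}\circ z_x,\qquad z_x(t)=\exp(-h(x))\,t+O(t^2).
\]
Developing maps exist, being the sections of a bundle over $W$ with contractible fibre $\rr^{k-1}$.

Regard $z$ as a function of $(x,t)$, and consider the vector fields $V$ with $V(z)=O(t^{k+1})$. They are tangent to $W$. Hence the condition is unchanged if we add $O(t^{k+1})$ to $z$, or compose $z$ with an element of $G_k$. It therefore descends to $M$, and defines an HS algebroid $A_z$ with adapted coordinate $z$. This algebroid has linear part $a$. Its holonomy, which is the monodromy of the $k$-jet of $z$, is $\phi$.

\begin{proposition}[Gauge invariance]\label{prop:gauge}
If $z$ and $z'$ are developing maps for $\phi$ and $\xi\phi\xi^{-1}$, where $\xi\in G_k^0$, then $\Phi(A_z)=\Phi(A_{z'})$.
\end{proposition}
\begin{proof}
We may assume $k\ge2$. The map $g_x=z_x^{-1}\circ\xi^{-1}\circ z'_x$ descends to $W$, and its linear coefficient is a constant $b>0$. The maps $(x,t)\mapsto(x,(1-u)t+ug_x(t))$, $0\le u\le1$, are embeddings near $W$. Cutting off their velocity field gives an isotopy of $M$, compactly supported in $N$, which fixes $W$ pointwise and preserves each fibre of $N\to W$. Its endpoint $g$ satisfies $g^*z=\xi^{-1}\circ z'+O(t^{k+1})$, so $g^*A_z=A_{z'}$.

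Let $(f,\tau)$ be admissible for $A_z$. Then $(g^*f,g^*\tau)$ is admissible for $A_{z'}$: the map $g$ is increasing on fibres, $g^*(1/t)-1/(bt)$ is smooth, and $(g^*\tau)(\kappa)=b^{-k}\tau(\kappa)$ along $W$. Since $g$ preserves $a$ and $B$,
\[
g^*(\Omega_f+\eps\,d\tau)=\Omega_{g^*f}+\eps\,d(g^*\tau).\qedhere
\]
\end{proof}

For $\sigma=[\phi]$ we write $e(\sigma)=e(A_z)$. The isomorphism $g$ shows that this class is determined by $\sigma$ up to a positive constant.

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $(W,B,a)$ be a compact connected cosymplectic manifold and let $k\ge1$. The form \eqref{eq:omega} is symplectic on the linear algebroid $A(a)$. Suppose that $W$ is a hypersurface in $M$ with trivial normal bundle, and that this form extends from a tubular neighbourhood to an algebroid symplectic form on $M$. Then
\[
\Phi:M_k(M,W,a)\to\Pois(M,W,\ff),\qquad[\phi]\mapsto\Phi(A_z),
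\]
is well defined. Every Poisson structure in the class $\Phi(\sigma)$ has symplectic variation $-e(\sigma)|_\ff\in H^2_\ff(\nu_\ff^*)$, up to a positive factor which is constant on the leaves of $\ff$.
\end{theorem}
\begin{proof}
The first claim was shown in Section \ref{sec:data}, and $\Phi$ is well defined by Propositions \ref{prop:indep} and \ref{prop:gauge}. The representatives we constructed have the stated variation by Lemma \ref{lem:pos}, or by Theorem \ref{th:var} if $k=1$.

It remains to treat the other representatives. Write $e=E\otimes\kappa$, so that $dE=-k\,a\wedge E$ and the variation is a positive multiple of $[E|_\ff\otimes a]$. Call a function \emph{basic} if it is constant on leaves. Let $\psi_u$ be an isotopy of $W$ preserving $\ff$, with velocity $V_u$. Then $\psi_1^*a=\mu a$ with $\mu>0$, and $\mu$ is basic since $\mu a$ is closed. The function $a(V_u)$ is basic since $d(a(V_u))=L_{V_u}a$ vanishes on $\ff$. Hence so is $w_u=\exp\big(k\int_0^u\psi_v^*(a(V_v))\,dv\big)$. By Cartan's formula,
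\[
\frac{d}{du}\big(w_u\,\psi_u^*E\big)=d\big(w_u\,\psi_u^*\iota_{V_u}E\big)\qquad\text{on }\ff.
\]
Integrating gives $\psi_1^*[E|_\ff\otimes a]=(\mu/w_1)\,[E|_\ff\otimes a]$.
\end{proof}

\begin{remark}\label{rem:same}
The map $\Phi$ is the one constructed in \cite{BW}. This is clear for $k=1$, so let $k\ge2$. For $s\in[0,1]$, let $A_s$ be the algebroid of the developing map $z_x(st)/s$, so that $A_0=A(a)$. Bischoff and Witte use the form $\omega_s=\omega+d(\beta_s-\beta_0)$ for small $s>0$. Here $\beta_s\in\Omega^1_{A_s}$ is a smooth family with compact support in $N$, such that $\beta_s(\kappa)=1$ and $\beta_0=t^{1-k}\vartheta$ near $W$.

Take $f=f(t)$ as above and put $\tau_s=(t^{1-k}-tf)\vartheta+\beta_s-\beta_0$. Near $W$ this is $\beta_s-tf\vartheta$, so $(f,\tau_s)$ is admissible for $A_s$. Moreover
\[
\Omega_f+\eps\,d\tau_s=(1-\eps)\Omega_f+\eps\,\omega_s.
\]
By Lemma \ref{lem:pos} this is symplectic for $0<\eps\le\eps_0$ and all $s$. At $s=0$ its top power is $((1-\eps)p+\eps)\,\omega^{n+1}$, so for small $s$ it is also symplectic for $\eps_0\le\eps\le1$. By Lemma \ref{lem:moser}, $\omega_s$ represents $\Phi(A_s)$, which is $\Phi(\sigma)$ when $s>0$.
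\end{remark}

\appendix
\section{Lifting deformations}\label{app}

Nothing above depends on this appendix, which proves \cite[Theorems 6.2 and 6.3]{BW}. The strategy, including the primitive $v$ below, is that of \cite{BW}. We replace their description of the de Rham complex by a Taylor expansion.

Let $W$ be compact and connected, and let $A_s$ be a smooth family of HS algebroids of order $k+1$. All statements are for small $s$. Call $A_0$ \emph{nice} if the holonomy of $\nu_W$ is not contained in $\{\pm1\}$. Fix a tubular neighbourhood $U$ with a fibre metric, so that the fibre coordinate $t$ is defined up to sign, and an even cut-off $\chi(t)$. By Cramer's rule and Hadamard's lemma, a family of $A_s$-forms is smooth near $W$ exactly when its product with $t^{k+1}$ is a smooth family of ordinary forms. The complex of principal parts, written $\Omega_W(P_k(L))[-1]$ in \cite{BW}, is the quotient $\Omega_{A_s}/\Omega_M$.

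\begin{theorem}
Let $\omega$ be a symplectic form on $A_0$.
\begin{enumerate}
\item Suppose that $\omega$ is cohomologous to an ordinary form. Then it extends to a family of $A_s$-symplectic forms $C+d\beta_s$, with $C$ closed and ordinary and $\beta_s$ a smooth family compactly supported in $U$. If $A_0$ is nice, two such families are related by a smooth family $\psi_s\in\mathrm{Aut}(A_s)$, compactly supported in $U$, with $\psi_0=\mathrm{id}$.
\item Suppose that $M$ is compact. Let $r_s\in\Omega^2_{A_s}$ be a smooth family with $dr_s$ ordinary and $[r_0]=[\omega]$ in $H^2(\Omega_{A_0}/\Omega_M)$. Then $\omega$ extends to a smooth family of $A_s$-symplectic forms $\omega_s$, equal to $\omega$ outside $U$, with $[\omega_s]=[r_s]$ in $H^2(\Omega_{A_s}/\Omega_M)$. If $A_0$ is nice, two smooth symplectic extensions of $\omega$ with equal classes in $H^2(A_s)$ are related by a smooth family $\psi_s\in\mathrm{Aut}(A_s)$.
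\end{enumerate}
\end{theorem}

\begin{proof}[Proof of existence]
We change $\omega$ only on a compact set, so non-degeneracy persists for small $s$. For (1), write $\omega=C'+d\beta$ with $C'$ ordinary. Put $C=C'+d((1-\chi)\beta)$, and extend $\chi\beta$ to a family $\beta_s$ of sections of $A_s^*$.

For (2), add an ordinary form and an exact family to $r_s$ to arrange that $r_0=\omega$. Given an algebroid $2$-form $r$, expand $\iota_{\partial_t}r$ as $\sum_{j=0}^kt^{-j-1}\zeta_j$ plus an ordinary form, with the $\zeta_j$ pulled back from $W$. The form
\[
v(r)=\chi\cdot\Big(\log|t|\,\zeta_0-\sum_{j=1}^k\frac{\zeta_j}{jt^j}\Big)
\]
does not depend on the sign of $t$. Suppose that $dr$ is ordinary and let $r'=r-dv(r)$. Then $\iota_{\partial_t}r'$ is ordinary, and hence so is $L_{\partial_t}r'$. The singular terms of $r'$ are forms on $W$ times $\log|t|$ or negative powers of $t$, so they must vanish. Thus $r'$ is ordinary. It follows that the closed form $\omega_s=\omega+d(v(r_s)-v(\omega))$ differs from $r_s$ by a smooth family of ordinary forms, as required.
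\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\beta$ be an algebroid form with $t^{j+1}\beta$ ordinary, where $0\le j\le k$. In adapted coordinates $\beta$ is $\ell\wedge dz/z^{j+1}$ plus an ordinary form. Its leading coefficient $\ell_j(\beta)=\ell|_W\otimes\partial_z^{\otimes j}$ is a well-defined $\nu_W^j$-valued form on $W$. It vanishes exactly when $t^j\beta$ is ordinary, and $\ell_j(d\beta)=d^\nabla\ell_j(\beta)$.

For (1), let $\omega^i_s=C^i+d\beta^i_s$ be the two families and put $\beta_s=\beta^2_s-\beta^1_s$. Since $d\beta_0=C^1-C^2$ is ordinary, the sections $\ell_k(\beta_0),\dots,\ell_1(\beta_0)$ are in turn flat, and so vanish by niceness. Thus $\beta_0$ is a combination of $dt/t$ and ordinary forms, and is an $A_s$-form for every $s$. Now apply Lemma \ref{lem:moser} to $\omega^2_s-\omega^1_s=d(\beta_s-\beta_0)$.

For (2), we have $\omega^2_s-\omega^1_s=d\beta_s$ for each $s$. By Lemma \ref{lem:moser}, it suffices to show that any smooth family of exact forms $d\beta_s$ has a smooth family of primitives. We reduce the order of the pole, starting from $j=k$. Suppose that every $t^{j+1}\beta_s$ is ordinary, and put $b_s=\ell_j(\beta_s)$. Then $\nabla^sb_s=\ell_j(d\beta_s)$ is smooth in $s$.

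Choose a loop, based at $x\in W$, whose holonomy $H_s$ on $\nu_W$ satisfies $H_0\ne\pm1$. If $j\ge1$, integrating around the loop shows that $(1-H_s^j)\,b_s(x)$ is smooth in $s$, and hence so is $b_s(x)$. If $j=0$, subtract the closed form $b_s(x)\,d(\chi\log|t|)$ from $\beta_s$ to make $b_s(x)=0$. In both cases, integrating along paths from $x$ shows that $b_s$ is a smooth family.

Now subtract from $\beta_s$ a smooth family with leading coefficient $b_s$. One is obtained by patching local multiples of $t^{k-j}\tau_s$, where $\tau_s$ is a smooth family of $A_s$-forms with $\tau_s(t^{k+1}\partial_t)=1$. This lowers $j$ by one. After the step $j=0$ each $\beta_s$ is ordinary, and we replace it by $d^*G\,d\beta_s$, where $G$ is the Green operator of a metric on $M$.
\end{proof}

\begin{thebibliography}{BdPW25}

\bibitem[BdPW23]{BPW23} F.~Bischoff, \'A.~del Pino and A.~Witte, \emph{Jets of foliations and $b^k$-algebroids}, arXiv:2311.17045.

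\bibitem[BdPW25]{BPW25} F.~Bischoff, \'A.~del Pino and A.~Witte, \emph{$b^k$-algebroids and the variety of foliation jets}, arXiv:2508.20241.

\bibitem[BW26]{BW} F.~Bischoff and A.~Witte, \emph{Polynomial degeneration and the Poisson geometry of truncated polynomials}, arXiv:2602.14341.

\bibitem[CK16]{CK1} G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Fibrations and log-symplectic structures}, arXiv:1606.00156.

\bibitem[CK17]{CK2} G.~R.~Cavalcanti and R.~L.~Klaasse, \emph{Fibrations and stable generalized complex structures}, arXiv:1703.03798.

\bibitem[CFM16]{CFM} M.~Crainic, R.~L.~Fernandes and D.~Mart\'inez Torres, \emph{Regular Poisson manifolds of compact types}, arXiv:1603.00064.

\bibitem[Fra24]{Fr} M.~D.~Francis, \emph{On singular foliations tangent to a given hypersurface}, J. Noncommut. Geom. (2024).

\bibitem[GMW19]{GMW} V.~Guillemin, E.~Miranda and J.~Weitsman, \emph{Desingularizing $b^m$-symplectic structures}, Int. Math. Res. Not. (2019), no.~10, 2981--2998.

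\bibitem[Kla18]{Kl} R.~L.~Klaasse, \emph{Poisson structures of divisor-type}, arXiv:1811.04226.

\bibitem[Mos65]{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Sco16]{Sc} G.~Scott, \emph{The geometry of $b^k$ manifolds}, J. Symplectic Geom. \textbf{14} (2016), 71--95.

\bibitem[Thu76]{Th} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}
\end{document}
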